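\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bze}{\mathbf 0}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Localization for monotone potentials by continuation]
{Level spacing and localization for quasiperiodic operators on $\ell^2(\Z^d)$ with monotone potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kachkovskiy, Parnovski, and Shterenberg on uniform localization for quasiperiodic operators on $\ell^2(\Z^d)$ with H\"older monotone potentials and small hopping $\ep$. The proof contains no induction on scales. The eigenvalues of a periodic approximation are separated for all values of the hopping. Given this separation, Green's identity turns an exponential bound on the eigenvectors into a strictly better one, so the bound persists as the hopping grows from zero. We also obtain the decay rate $(C\ep)^{|\bn|}$ and H\"older monotonicity of the eigenvalue function.
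\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statements of the results}
Fix $\alpha\ge 1$. A $1$-periodic function $f\colon\R\to[-\infty,+\infty)$, finite on $\R\setminus\Z$, is called {\it $\alpha$-H\"older monotone} ({\it Lipschitz monotone} when $\alpha=1$) if
$$
f(y)-f(x)\ge (y-x)^{\alpha}\quad\text{whenever}\quad 0\le x<y<1.
$$
No continuity or boundedness is required. The operators studied here act on $\ell^2(\Z^d)$ by
\begin{equation}
\label{eq_h}
(H(x)\psi)(\bn)=\ep(\Delta\psi)(\bn)+f(x+\bn\cdot\omega)\psi(\bn),\qquad (\Delta\psi)(\bn)=\sum_{|\bm|=1}\psi(\bn+\bm),
\end{equation}
where $|\bn|=|n_1|+\ldots+|n_d|$. With $\|y\|:=\dist(y,\Z)$ and $\rho,\mu>0$, the frequency is taken from the set
$$
\Omega_{\rho,\mu}:=\left\{\omega\in[0,1)^d\colon \|\bn\cdot\omega\|\ge e^{-\rho|\bn|^{1/(1+\mu)}}\ \text{ for all }\bn\in\Z^d\setminus\{\bze\}\right\}.
$$
We write $\{e_{\bn}\}$ for the standard basis, $\psi(x;\bn)$ for the components of a vector $\psi(x)$, and $(T^{\bn}\psi)(\bm):=\psi(\bm+\bn)$. Thus $H(x+\bn\cdot\omega)=T^{\bn}H(x)T^{-\bn}$.

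\begin{thm}
\label{th_main}
Given $\alpha\ge1$ and $\rho,\mu>0$, there is $C=C(d,\rho,\mu,\alpha)\ge 1$ with the following property. Let $0<\ep\le 1/C$, let $\omega\in\Omega_{\rho,\mu}$, and let $f$ be $\alpha$-H\"older monotone. Then there are an $\alpha$-H\"older monotone function $E$ and a $1$-periodic Borel function $\psi\colon\R\to\ell^2(\Z^d)$ such that, for every $x\in\R$,
\begin{gather}
H(x)\psi(x)=E(x)\psi(x),\qquad \|\psi(x)\|_{\ell^2}=1,\label{eq_main1}\\
|\psi(x;\bze)-1|\le (C\ep)^2,\qquad |\psi(x;\bn)|\le (C\ep)^{|\bn|}\quad\text{for}\quad\bn\ne\bze.\label{eq_main2}
\end{gather}
Moreover, the vectors $T^{-\bn}\psi(x+\bn\cdot\omega)$, $\bn\in\Z^d$, form an orthonormal eigenbasis of $H(x)$, with distinct eigenvalues $E(x+\bn\cdot\omega)$.
\end{thm}

If $0<\delta<1$ and $\ep<C^{-1/\delta}$, then $C\ep<\ep^{1-\delta}<1$. Hence Theorem \ref{th_main} contains the main result of Kachkovskiy, Parnovski, and Shterenberg \cite[Theorem 1.1]{KPS}, which reads as follows.

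\begin{cor}
\label{cor_kps}
Let $0<\delta<1$ and $\ep_0:=C^{-1/\delta}$. For all $\ep\in(0,\ep_0)$, $\omega\in\Omega_{\rho,\mu}$, and $\alpha$-H\"older monotone $f$, there are $1$-periodic functions $E$ and $\psi$, with $E$ strictly increasing on $[0,1)$ and $\psi$ measurable, which for every $x\in\R$ satisfy \eqref{eq_main1} and
$$
|\psi(x;\bze)-1|<\ep^{1-\delta},\qquad |\psi(x;\bn)|\le\ep^{(1-\delta)|\bn|}\quad\text{for}\quad \bn\neq\bze.
$$
When $f$ is Lipschitz monotone, so is $E$.
\end{cor}

\begin{rem}
\label{rem_infinite}
If $f(0)=-\infty$, the potential may be infinite at one site $\bm$. As in \cite{KPS}, $H(x)$ is then the restriction of \eqref{eq_h} to $\Z^d\setminus\{\bm\}$, together with the eigenvector $e_{\bm}$ of eigenvalue $-\infty$. Equivalently, the equation $H(x)\psi=E\psi$ at a site $\bn$ means $\psi(\bn)=0$ when exactly one of $E$ and $f(x+\bn\cdot\omega)$ is infinite, and it imposes nothing when both are. In all cases, an $\ell^2$ solution of the pointwise equation with finite $E$ belongs to the domain of the operator, since $\Delta$ is bounded.
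\end{rem}

\subsection{Overview}
Monotone potentials go back to the Maryland model \cite{GFP} and to the KAM constructions of \cite{BLS,Craig,Poschel}. For $d=1$, non-perturbative methods apply; see \cite{JK1,K,JK2} and, for H\"older monotone potentials with long-range hopping, \cite{Cao}. For general $d$, a class of unbounded potentials was treated in \cite{KPS22} by summing the perturbation series. Potentials with jumps, such as the fractional part $f(x)=\{x\}$, were reached independently in \cite{KPS}, by iterated Jacobi rotations, and by Cao, Shi, and Zhang \cite{CSZ}, by multi-scale analysis of Rellich functions. The latter method has since been streamlined and extended to power-law hopping by Cao, Shi, and Wang \cite{CSW}.

The proofs in \cite{KPS,CSZ,CSW} are inductions on scales. Each step needs a lower bound on the differences of approximate eigenvalues, and must then show that the corrected eigenvalues are again monotone. We bound the differences of {\it exact} eigenvalues before anything is known about eigenvectors, after which no iteration is needed. The ingredients and their sources are as follows.

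\begin{itemize}
\item For a rational frequency with denominator $q$, the operator can be placed on the cyclic group $\Z_q$, where the potential is an increasing sequence. Comparing the operator with its own cyclic shifts shows that the eigenvalues obey the same spacing bound as the potential, at any hopping. This step is essentially known. Approximate shift invariance combined with interlacing appears in \cite{JK1,K}. The exact spacing of order $1/q$, for $d=1$ and Lipschitz monotone $f$, is proved by Jitomirskaya and Stoiber \cite[Section 2]{JS}, who use it to study gaps. Discarding all the sites that cross the jump at once, which preserves the H\"older modulus, is the argument of Cao \cite[Proposition 3.1]{Cao}.

\item The main step, which to our knowledge is new, is the a priori estimate of Lemma \ref{lem_improve}. Take two eigenvectors with centers at distance $r$, and apply Green's identity on a ball of radius about $r/2$ around one center. This expresses the value of the other eigenvector at that center through products of two tails, with only one small denominator. A strictly submultiplicative weight absorbs the denominator. Such weights are common in small denominator problems, and one is used in \cite[Section 3.1]{KPS}. The principle that level spacing helps to localize eigenvectors also underlies the eigensystem multi-scale analysis of Elgart and Klein \cite{EK}.

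\item Since eigenvalues never collide, the eigenvectors depend continuously on the hopping, and the a priori estimate propagates from $0$ to $\ep$. A homotopy in the hopping is also used in \cite{CSW}, there to identify an eigenvalue branch at each step of the induction.

\item The bounds do not depend on $q$, so they pass to irrational frequencies by compactness. A small deformation of the circle lets us reach every phase, including those whose orbits hit discontinuities of $f$.
\end{itemize}

The proof uses none of the results just cited. The second theorem of \cite{KPS}, on spectral gaps, is deduced there from localization by a separate argument, which we do not revisit.

\subsection{Structure of the paper}
Section \ref{sec_periodic} fixes the constants and states Theorem \ref{th_periodic}, the finite-dimensional version of the main result. It is proved in Section \ref{sec_estimates}. In Section \ref{sec_limit} we pass to the limit and obtain Theorem \ref{th_main}.

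\section{A periodic construction}
\label{sec_periodic}
\subsection{Preliminaries: the constants and the weight}
Let $\sigma:=1/(1+\mu)\in(0,1)$. Choose $K=K(d,\mu)>0$ so large that
\begin{equation}
\label{eq_K}
\sum_{\bn\in\Z^d\setminus\{\bze\}}e^{-K|\bn|^{\sigma}}\le\frac14,
\end{equation}
and set
$$
B:=\alpha(\rho+\mu+3),\qquad A:=\frac{K+2B}{1-\sigma},\qquad C:=16d\,e^{A+2B}.
$$
This $C$ is the constant of Theorem \ref{th_main}. From now on, $0<\ep\le1/C$ and $\omega\in\Omega_{\rho,\mu}$ are fixed. Decay will be measured by the weight
$$
w(r):=(C\ep)^r e^{-Ar^{\sigma}},\qquad r=0,1,2,\ldots
$$
It is decreasing, $w(0)=1$, and by \eqref{eq_K},
\begin{equation}
\label{eq_w_sum}
\sum_{\bn\neq\bze}w(|\bn|)\le\frac{C\ep}{4}\le\frac14.
\end{equation}
We will also use the inequalities
\begin{align}
w(a)w(r-a)&\le e^{-(K+2B)a^{\sigma}}w(r),&&0\le a\le r/2,\label{eq_w_product}\\
w(r-1)&\le \frac{e^A}{C\ep}\,w(r),&&r\ge1.\label{eq_w_step}
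\end{align}
The first is trivial for $a=0$. For $0<a\le r/2$ it holds because $r^{\sigma}-(r-a)^{\sigma}\le\sigma a(r-a)^{\sigma-1}\le\sigma a^{\sigma}$. The second holds because $r^{\sigma}-(r-1)^{\sigma}\le1$.

\subsection{The construction and the finite-dimensional result}
Let $q$ be a prime with $q\omega_1\ge1$, and let $\bp:=(\lfloor q\omega_1\rfloor,\ldots,\lfloor q\omega_d\rfloor)$, so that
\begin{equation}
\label{eq_approx}
|\bn\cdot\omega-\bn\cdot\bp/q|\le|\bn|/q,\qquad\bn\in\Z^d.
\end{equation}
Identify the cyclic group $\Z_q$ with $\{0,1,\ldots,q-1\}$. Since $0<p_1<q$, the map $\bn\mapsto\bn\cdot\bp \bmod q$ sends $\Z^d$ onto $\Z_q$. It induces a Laplacian and a metric on $\Z_q$:
$$
(\Delta_qu)(k):=\sum_{|\bn|=1}u(k+\bn\cdot\bp),\qquad D(k,l):=\min\{|\bn|\colon \bn\cdot\bp\equiv l-k \bmod q\}.
$$
Clearly, for each $l$ and $a$,
\begin{equation}
\label{eq_spheres}
\#\{j\in\Z_q\colon D(j,l)=a\}\le N_a:=\#\{\bn\in\Z^d\colon|\bn|=a\}.
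\end{equation}
Let $\kappa\in[1/2,1]$, and let $v\colon\Z_q\to\R$ be any potential such that
\begin{equation}
\label{eq_v}
v(l)-v(k)\ge\left(\frac{\kappa(l-k)}{q}\right)^{\alpha},\qquad 0\le k<l<q.
\end{equation}
Consider the real symmetric $q\times q$ matrices $h(t):=t\Delta_q+v$. Denote their eigenvalues by $\lambda_0\le\ldots\le\lambda_{q-1}$, and corresponding real orthonormal eigenvectors by $\varphi_0,\ldots,\varphi_{q-1}$. The dependence on $t$ is suppressed in the notation. Note that the index $k$ of an eigenvalue can also be read as a site of $\Z_q$.

\begin{thm}
\label{th_periodic}
For all $t\in[0,\ep]$ and $0\le k,l<q$, the following hold.
\begin{itemize}
\item[(per1)] $|\lambda_k-v(k)|\le2d\ep$, and $\lambda_l-\lambda_k\ge(\kappa(l-k)/q)^{\alpha}$ for $k<l$.
\item[(per2)] $|\lambda_l-\lambda_k|\ge e^{-BD(k,l)^{\sigma}}$ for $k\neq l$.
\item[(per3)] $|\varphi_l(l)|\ge\frac34$, and $|\varphi_k(l)|\le\frac23w(D(k,l))$ for $k\neq l$.
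\end{itemize}
\end{thm}

\section{Estimates of the eigenvalues and eigenvectors}
\label{sec_estimates}
\subsection{Proof of (per1) and (per2): level spacing}
The first claim of (per1) is Weyl's inequality, since $v$ is increasing and $\|\Delta_q\|\le2d$.

For the second claim, put $s:=l-k>0$. Cyclic shifts commute with $\Delta_q$, so $h':=t\Delta_q+v(\cdot+s)$ has the same eigenvalues as $h=h(t)$. Consider three subspaces of $\R^q$:
\begin{itemize}
\item the span of the eigenvectors of $h$ with indices $k,\ldots,q-1$;
\item the span of the eigenvectors of $h'$ with indices $0,\ldots,l$;
\item the vectors supported on $\{0,\ldots,q-1-s\}$.
\end{itemize}
Their codimensions add up to $k+(q-1-l)+s=q-1$, so they share a unit vector $u$. On the support of $u$, \eqref{eq_v} gives $v(j+s)-v(j)\ge(\kappa s/q)^{\alpha}$. Therefore
$$
\lambda_l\ge\langle h'u,u\rangle\ge\langle hu,u\rangle+(\kappa s/q)^{\alpha}\ge\lambda_k+(\kappa s/q)^{\alpha}.
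$$

To obtain (per2), assume again that $s=l-k>0$. Take $\bn$ with $\bn\cdot\bp\equiv s \bmod q$ and $|\bn|=r:=D(k,l)\ge1$. By \eqref{eq_approx},
$$
e^{-\rho r^{\sigma}}\le\|\bn\cdot\omega\|\le\frac{s+r}{q}\le\frac{2rs}{q}\le 4r\,\frac{\kappa s}{q}.
$$
Since $\log(4r)\le2+r^{\sigma}/\sigma\le(\mu+3)r^{\sigma}$, we get $(\kappa s/q)^{\alpha}\ge e^{-Br^{\sigma}}$, and (per2) follows from (per1).\qed

\subsection{Proof of (per3): a self-improving bound}
\begin{lem}
\label{lem_improve}
Suppose that, for some $t\in[0,\ep]$,
\begin{equation}
\label{eq_hypothesis}
|\varphi_k(l)|\le w(D(k,l))\quad\text{for all}\quad k,l\in\Z_q.
\end{equation}
Then {\rm (per3)} holds for this $t$.
\end{lem}
\begin{proof}
By \eqref{eq_hypothesis}, \eqref{eq_spheres}, and \eqref{eq_w_sum},
\begin{equation}
\label{eq_center}
|\varphi_l(l)|\ge1-\sum_{j\neq l}|\varphi_l(j)|\ge\frac34.
\end{equation}
Now fix $k\neq l$, and let
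$$
r:=D(k,l),\qquad a:=\lfloor(r-1)/2\rfloor,\qquad S:=\{j\in\Z_q\colon D(j,l)\le a\}.
$$
The eigenvalue equations give $(\lambda_k-\lambda_l)\varphi_k\varphi_l=t(\varphi_l\Delta_q\varphi_k-\varphi_k\Delta_q\varphi_l)$ at every site. When we sum over $S$, the edges inside $S$ cancel, and we obtain Green's identity
\begin{equation}
\label{eq_green}
(\lambda_k-\lambda_l)\sum_{j\in S}\varphi_k(j)\varphi_l(j)=t\sum_{(j,j')}\bigl(\varphi_k(j')\varphi_l(j)-\varphi_k(j)\varphi_l(j')\bigr).
\end{equation}
The last sum runs over $j\in S$ and $|\bn|=1$ such that $j':=j+\bn\cdot\bp\notin S$.

In each boundary term, $D(j,l)=a$ and $D(j',l)=a+1$. So there are at most $2dN_a$ terms, and both $j$ and $j'$ are at distance at least $r-a-1$ from $k$. By \eqref{eq_hypothesis}, \eqref{eq_w_step}, and \eqref{eq_w_product}, each of the two products in a boundary term has absolute value at most
$$
w(a)w(r-a-1)\le\frac{e^A}{C\ep}\,e^{-(K+2B)a^{\sigma}}w(r).
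$$
Since $r\le2a+2$, we have $r^{\sigma}\le2a^{\sigma}+2$, and (per2) gives $|\lambda_k-\lambda_l|^{-1}\le e^{2B+2Ba^{\sigma}}$. Also, $N_ae^{-Ka^{\sigma}}\le1$: this is trivial for $a=0$ and follows from \eqref{eq_K} otherwise. As $t\le\ep$, identity \eqref{eq_green} yields
\begin{equation}
\label{eq_boundary}
\Bigl|\sum_{j\in S}\varphi_k(j)\varphi_l(j)\Bigr|\le\frac{4d\,e^{A+2B}}{C}\,N_ae^{-Ka^{\sigma}}w(r)\le\frac14w(r).
\end{equation}

It remains to isolate the term $j=l$. If $D(j,l)=b\le a$, then $D(j,k)\ge r-b$. Hence, by \eqref{eq_hypothesis}, \eqref{eq_spheres}, \eqref{eq_w_product}, and \eqref{eq_K},
\begin{equation}
\label{eq_bulk}
\sum_{j\in S\setminus\{l\}}|\varphi_k(j)\varphi_l(j)|\le\sum_{b=1}^{a}N_b\,w(r-b)w(b)\le w(r)\sum_{b\ge1}N_be^{-Kb^{\sigma}}\le\frac14w(r).
\end{equation}
Together, \eqref{eq_boundary} and \eqref{eq_bulk} give $|\varphi_k(l)\varphi_l(l)|\le\frac12w(r)$. By \eqref{eq_center}, $|\varphi_k(l)|\le\frac23w(r)$.
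\end{proof}

By (per1), the spectrum of $h(t)$ is simple for all $t\in[0,\ep]$. Its spectral projections are therefore continuous in $t$, and so is
$$
M(t):=\max_{k\neq l}\frac{|\varphi_k(l)|}{w(D(k,l))}.
$$
The matrix $h(0)$ is diagonal with strictly increasing entries, so $M(0)=0$. Condition \eqref{eq_hypothesis} is equivalent to $M(t)\le1$, so by Lemma \ref{lem_improve} the function $M$ takes no values in $(2/3,1]$. Hence $M\le2/3$ on all of $[0,\ep]$, and the lemma gives (per3) for every $t$. This proves Theorem \ref{th_periodic}.\qed

\section{Proof of Theorem \ref{th_main}}
\label{sec_limit}
\subsection{Approximation of the potential}
Fix $x\in\R$, and let $\theta_{\bn}:=\{x+\bn\cdot\omega\}\in[0,1)$ denote the fractional parts along the orbit. These points are distinct and dense in $[0,1)$. The next lemma shows that, on any ball, the potential of $H(x)$ agrees with one of the potentials from Section \ref{sec_periodic}.

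\begin{lem}
\label{lem_approx}
Let $R\ge2$ be an integer. For every sufficiently large prime $q$, there are an integer $k_0$ and a potential $v$ satisfying \eqref{eq_v} with $\kappa=1-1/R$, such that the map $\pi(\bn):=(k_0+\bn\cdot\bp)\bmod q$ has the following properties for $|\bm|,|\bn|\le R$:
\begin{enumerate}
\item $v(\pi(\bn))=f(\theta_{\bn})$ if this value is finite, and $v(\pi(\bn))\le-R$ otherwise;
\item if $\theta_{\bm}<\theta_{\bn}$, then $\theta_{\bn}-\theta_{\bm}\le(1+1/R)(\pi(\bn)-\pi(\bm))/q$;
\item $D(\pi(\bm),\pi(\bn))=|\bm-\bn|$.
\end{enumerate}
\end{lem}
\begin{proof}
As $q\to\infty$, the points $x+\bn\cdot\bp/q$ with $|\bn|\le R$ tend to limits that are distinct modulo $1$. For large $q$, we can therefore define a continuous $1$-periodic function $g$ by linear interpolation of the values
$$
g(x+\bn\cdot\bp/q):=\bn\cdot\omega-\bn\cdot\bp/q,\qquad|\bn|\le R.
$$
These values tend to zero while the nodes stay apart, so $|g'|\le1/R$ once $q$ is large. The sequence $z_k:=x+k/q+g(x+k/q)$, $k\in\Z$, then satisfies
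$$
z_{k+q}=z_k+1,\qquad\frac{1-1/R}{q}\le z_{k+1}-z_k\le\frac{1+1/R}{q},\qquad z_{\bn\cdot\bp}=x+\bn\cdot\omega\quad\text{for }|\bn|\le R.
$$
Choose $k_0$ so that $y_k:=z_{k-k_0}$ lies in $[0,1)$ for $0\le k<q$. Then $y_{\pi(\bn)}=\theta_{\bn}$ for $|\bn|\le R$, which gives (2).

Put $v(k):=f(y_k)$, except that if $f(y_0)=-\infty$ we take $v(0):=\min\{v(1)-1,-R\}$. Then (1) holds, and \eqref{eq_v} follows from the H\"older monotonicity of $f$.

Finally, if (3) failed, there would be $\bn'$ with $0<|\bn'|\le4R$ and $\bn'\cdot\bp\equiv0\bmod q$. By \eqref{eq_approx}, $\|\bn'\cdot\omega\|\le4R/q$, which is impossible for large $q$.
\end{proof}

\subsection{Existence and uniqueness of the eigenvectors}
Let $\cK$ be the set of real unit vectors $u\in\ell^2(\Z^d)$ with $u(\bze)\ge0$ and $|u(\bn)|\le w(|\bn|)$ for all $\bn$. By \eqref{eq_w_sum}, $\cK$ is compact, and every $u\in\cK$ satisfies
\begin{equation}
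\label{eq_near_e0}
\sum_{\bn\neq\bze}|u(\bn)|\le\frac14,\qquad 0\le1-u(\bze)\le1-u(\bze)^2=\sum_{\bn\neq\bze}u(\bn)^2\le\frac{(C\ep)^2}{16}.
\end{equation}

\begin{prop}
\label{prop_basis}
The operator $H(x)$ has an orthonormal basis of eigenvectors $\psi_{\bn}$, $\bn\in\Z^d$, with $T^{\bn}\psi_{\bn}\in\cK$. The eigenvalues $E_{\bn}$ satisfy $f(\theta_{\bn})-2d\ep\le E_{\bn}\le f(\theta_{\bn})+2d\ep$ and
\begin{equation}
\label{eq_orbit}
E_{\bn}-E_{\bm}\ge(\theta_{\bn}-\theta_{\bm})^{\alpha}\quad\text{whenever}\quad\theta_{\bm}<\theta_{\bn}.
\end{equation}
Moreover, $\psi_{\bze}$ is the only eigenvector of $H(x)$ in $\cK$.
\end{prop}
\begin{proof}
For each $R$, choose $q$, $v$, $\pi$ by Lemma \ref{lem_approx} and apply Theorem \ref{th_periodic} with $t=\ep$. The function $u_{\bn,R}:=\varphi_{\pi(\bn)}\circ\pi$ on $\Z^d$ is bounded by $1$ and solves
\begin{equation}
\label{eq_lifted}
\ep\Delta u_{\bn,R}+(v\circ\pi-\lambda_{\pi(\bn)})u_{\bn,R}=0.
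\end{equation}
By Lemma \ref{lem_approx}(1), $v(\pi(\bm))\to f(\theta_{\bm})$ for every $\bm$ as $R\to\infty$. Pass to a subsequence along which, for every $\bn$, the functions $u_{\bn,R}$ converge pointwise to some $u_{\bn}$ and the numbers $\lambda_{\pi(\bn)}$ converge to some $E_{\bn}\in[-\infty,+\infty)$.

The bounds on $E_{\bn}$ and \eqref{eq_orbit} follow from (per1) and Lemma \ref{lem_approx}(2). From (per3) and Lemma \ref{lem_approx}(3),
$$
|u_{\bn}(\bn)|\ge\tfrac34,\qquad|u_{\bn}(\bm)|\le\tfrac23w(|\bm-\bn|)\quad\text{for}\quad\bm\neq\bn.
$$
Hence $\psi_{\bn}:=\pm u_{\bn}/\|u_{\bn}\|_{\ell^2}$, with the appropriate sign, satisfies $T^{\bn}\psi_{\bn}\in\cK$.

The limit of \eqref{eq_lifted} is $H(x)u_{\bn}=E_{\bn}u_{\bn}$. This includes the situation of Remark \ref{rem_infinite}: if exactly one of $f(\theta_{\bm})$ and $E_{\bn}$ is infinite, then the coefficient in \eqref{eq_lifted} at $\bm$ tends to infinity while the first term stays bounded, so $u_{\bn}(\bm)=0$.

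The eigenvalues are distinct by \eqref{eq_orbit}, so the $\psi_{\bn}$ are orthonormal. By \eqref{eq_w_sum}, \eqref{eq_near_e0}, and the Schur test, the matrix with columns $\psi_{\bn}$ differs from the identity by at most $\frac14+\frac1{16}$ in norm. It is therefore invertible, and the system is complete.

Thus every real unit eigenvector of $H(x)$ is one of the $\pm\psi_{\bn}$. For $\bn\neq\bze$ we have $|\psi_{\bn}(\bze)|\le\frac14$, whereas $u(\bze)\ge\frac{15}{16}$ for $u\in\cK$. This proves the last claim.
\end{proof}

For each $x\in\R$, define $\psi(x)$ to be the unique eigenvector of $H(x)$ in $\cK$, and $E(x)$ to be its eigenvalue. Both functions are $1$-periodic, and they satisfy \eqref{eq_main1} and, by \eqref{eq_near_e0}, \eqref{eq_main2}. The vector $T^{\bn}\psi_{\bn}\in\cK$ is an eigenvector of $H(x+\bn\cdot\omega)$, so uniqueness gives
\begin{equation}
\label{eq_covariance}
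\psi_{\bn}=T^{-\bn}\psi(x+\bn\cdot\omega),\qquad E_{\bn}=E(x+\bn\cdot\omega)=E(\theta_{\bn}).
\end{equation}
This is the last assertion of Theorem \ref{th_main}.

\subsection{Measurability and monotonicity of the eigenvalue function}
Let $Z$ be the set of $z\in\R$ such that, for some $\bn$, the point $z+\bn\cdot\omega$ is an integer or a discontinuity of $f$. Since $f$ is monotone on $[0,1)$, the set $Z$ is countable.

Suppose that $z\notin Z$ and $x_j\to z$. The potential of $H(x_j)$ converges at each site to that of $H(z)$. For large $j$, the pairs $(E(x_j),\psi(x_j))$ stay in a compact subset of $\R\times\cK$, because $E(x_j)$ is within $2d\ep$ of $f(x_j)$. Each of their limit points is an eigenpair of $H(z)$, and so equals $(E(z),\psi(z))$ by uniqueness. Thus $E$ and $\psi$ are continuous at every point outside the countable set $Z$. In particular, they are Borel functions.

Finally, let $0\le x<y<1$ and take $z\in(x,y)\setminus Z$. By \eqref{eq_orbit} and \eqref{eq_covariance}, $E$ satisfies the H\"older monotonicity inequality for any two points of $[0,1)$ on the same orbit. Approaching $z$ along the dense orbits of $x$ and of $y$, we obtain
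$$
E(z)-E(x)\ge(z-x)^{\alpha},\qquad E(y)-E(z)\ge0.
$$
Adding these inequalities and letting $z\to y$ gives $E(y)-E(x)\ge(y-x)^{\alpha}$. The proof of Theorem \ref{th_main} is complete.\qed

\end{document}
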